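\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\n}{\mathbf n}
\newcommand{\p}{\mathbf p}
\newcommand{\eps}{\varepsilon}

\title{On the number of smooth numbers with few nonzero digits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix an integer base $b$ and a bound $B\ge \max\{b,97\}$. We prove that, among the $B$-smooth integers not divisible by $b$, those with at most $k$ nonzero digits are, up to a constant factor, no more numerous than those with at most $k$ digits altogether. Their number has exact order $k^{\pi(B)-1}$.
\end{abstract}

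\section{Introduction and results}

Let $a,b\ge2$ be multiplicatively independent integers. Senge and Straus \cite{SS} showed that the number of nonzero digits of $a^n$ in base $b$ tends to infinity, and Stewart \cite{St} gave a lower bound of order $(\log n)/\log\log n$. More generally, Bugeaud \cite{Bu} asked whether a large integer can have both small prime factors and few nonzero digits. Call an integer \emph{$B$-smooth} if it is positive and has no prime factor larger than $B$. For fixed $B$, Bugeaud and Kaneko \cite[Corollary 1.5]{BK} proved that a $B$-smooth integer $N$ not divisible by $b$ has at least
\[
(1-o(1))\,\frac{\log\log N}{\log\log\log N}
\]
nonzero digits. The following question therefore has a finite answer.

\smallskip
\emph{How many $B$-smooth integers, not divisible by $b$, have at most $k$ nonzero digits in base $b$?}
\smallskip

Suppose that $b$ is $B$-smooth and put $s=\pi(B)-1$. The integers below $b^k$ already provide $\gg k^s$ examples, while the result of \cite{BK} gives the upper bound $\exp((s+o(1))k\log k)$. One expects that every such $N$ has $\gg\log N$ nonzero digits, in which case the lower bound would have the right order. This expectation is far beyond what is known; see \cite{Bu26} for a recent account. Congruence arguments, as in \cite{HKR}, give counting results, but they control only about $\log\log N$ digits of $N$.

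We show unconditionally that the lower bound has the right order as soon as $B\ge97$.

\begin{theorem}\label{t1}
Let $B\ge97$, let $b\ge2$ be a $B$-smooth integer, and put $s=\pi(B)-1$. There are positive numbers $c_1,c_2$, depending only on $b$ and $B$, such that, for every $k\ge1$, the number of $B$-smooth integers which are not divisible by $b$ and have at most $k$ nonzero digits in base $b$ lies between $c_1k^s$ and $c_2k^s$.
\end{theorem}

No restriction is placed on the size of the integers counted. Theorem \ref{t1} follows from our main result, which allows signed digits and is uniform with respect to a multiplier.

\begin{theorem}\label{t2}
Let $b\ge2$ and $s\ge24$ be integers. Let $S=\{p_0,\dots,p_s\}$ be a set of $s+1$ primes containing all the prime divisors of $b$, with $p_0\mid b$. There is a number $c_3$, depending only on $b$ and $S$, with the following property. For every real $\xi>0$ and every integer $k\ge1$, there are at most $c_3k^s$ tuples $(n_1,\dots,n_s)$ in $\Z^s$ for which
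\[
\xi\,p_1^{n_1}\cdots p_s^{n_s}=d_1b^{m_1}+\dots+d_kb^{m_k}
\]
holds with distinct integers $m_1,\dots,m_k$ and integers $d_1,\dots,d_k$ of absolute value less than $b$.
\end{theorem}

We point out two consequences. The first says that the expected lower bound $\gg\log N$ is true after rearrangement.

\begin{corollary}\label{c1}
Let $b,B$ be as in Theorem \ref{t1}, and let $N_1<N_2<\cdots$ be the $B$-smooth integers not divisible by $b$. List their numbers of nonzero digits in non-decreasing order as $k_1\le k_2\le\cdots$. Then $k_j\ge c_4\log N_j$ for every $j$, where $c_4>0$ depends only on $b$ and $B$.
\end{corollary}

The second says that, for most smooth numbers, a positive proportion of the digits are nonzero.

\begin{corollary}\label{c2}
Let $b,B,s$ be as in Theorem \ref{t1}, and let $x\ge2$ and $\eta>0$. Among the $B$-smooth integers $N\le x$ not divisible by $b$, the proportion of those with at most $\eta\log N$ nonzero digits is at most $c_5\eta^s$, where $c_5$ depends only on $b$ and $B$. In particular, their average number of nonzero digits has order $\log x$.
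\end{corollary}

The proofs in \cite{St,BK} treat one integer at a time. We compare the expansions of different smooth numbers, at all dyadic scales. Long runs of zeros give rational approximations with $S$-unit denominators. By a variant of the Subspace Theorem, these approximations are scarce outside a few scales, and the total loss over all scales is bounded. A smooth number might nevertheless remain sparse over a very long range of scales. We use linear forms in logarithms to show that such numbers are isolated from one another.

The two deep estimates that we quote are stated in Section 2. The proofs occupy Section 3, and Section 4 discusses an extension and the limits of the results.

\section{Linear forms in logarithms and Roth's lemma}

For a reduced fraction $x/y$, put $H(x/y)=\max\{|x|,|y|\}$. For an integer polynomial $P$, let $H(P)$ be the largest absolute value of its coefficients. We use Matveev's theorem \cite{Ma} in the form given in \cite[Theorem 2.2]{Bu}.

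\begin{theorem}\label{mat}
Let $n\ge2$, let $\alpha_1,\dots,\alpha_n$ be positive rational numbers, and let $b_1,\dots,b_n$ be integers with $\alpha_1^{b_1}\cdots\alpha_n^{b_n}\ne1$. Let $A_i\ge\max\{H(\alpha_i),3\}$ and $B'=\max\{1,\max_i|b_i|\log A_i/\log A_n\}$. Then
\[
\log|\alpha_1^{b_1}\cdots\alpha_n^{b_n}-1|>-8\cdot30^{n+3}n^{9/2}(1+\log B')\log A_1\cdots\log A_n .
\]
\end{theorem}

The next statement is a weak form of Evertse's version of Roth's lemma \cite[Theorem 3]{Ev}.

\begin{theorem}\label{roth}
There is an absolute constant $C_0\ge1$ with the following property. Let $m\ge2$, and let $d_1,\dots,d_m$ be positive integers with $d_h/d_{h+1}\ge m^{C_0}$ for $h<m$. Let $P\in\Z[X_1,\dots,X_m]$ be nonzero, of degree at most $d_h$ in $X_h$. Let $\alpha_1,\dots,\alpha_m$ be rational numbers with
\[
d_h\log H(\alpha_h)\ge m^{C_0m}\bigl(d_1+\log H(P)\bigr)\qquad(1\le h\le m).
\]
Then some derivative $\partial_1^{i_1}\cdots\partial_m^{i_m}P$ with $\sum i_h/d_h<1$ does not vanish at $(\alpha_1,\dots,\alpha_m)$.
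\end{theorem}

We also use Siegel's lemma in its simplest form. A system of at most $N/2$ homogeneous linear equations in $N$ unknowns, with integer coefficients bounded by $A\ge1$, has a nonzero integer solution bounded by $NA$.

\section{Proofs}

We fix $b$ and $S$ as in Theorem \ref{t2} and put $\eps=1/(2s+4)$. Implied constants, and the positive constants $c,C,C_1,C_2$, depend at most on $b$ and $S$. The values of $c$ and $C$ may change from one argument to the next. An $S$-unit is a positive rational number composed of primes from $S$. The letter $v$ runs over the $s+2$ places in $S\cup\{\infty\}$, and $\lg$ is the logarithm to base $b$.

Let $L\ge1$ be an integer. A real number $T\ge2$ is \emph{$L$-exceptional} if there exist an integer $0\le n<L$, a real number $x$, distinct rational numbers $r_0,\dots,r_n$, integral $S$-units $u_0,\dots,u_n$ and real numbers $t_0,\dots,t_n$ in $(0,T]$ such that
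\begin{equation}\label{exc}
u_ir_i\in\Z,\quad |x-r_i|\le\frac1{t_i}\quad(0\le i\le n),\qquad \prod_{i=0}^n\frac{t_i}{u_i}>T^{1+\eps}.
\end{equation}
No number is $1$-exceptional.

\begin{lemma}\label{sub}
For $L\ge2$, the numbers $\log\log T$, where $T$ is $L$-exceptional, can be covered by $O(L^9\log L)$ intervals of length $1$.
\end{lemma}

The interval theorem of Evertse and Ferretti \cite{EF} is of this type, but its bound is exponential in the dimension, and we need a polynomial bound. We follow Schmidt's proof of the Subspace Theorem \cite{Sc}, with a Grassmannian in place of the whole exterior power. The auxiliary polynomial is obtained by a probabilistic count, as in \cite{FW}.

\begin{proof}
\emph{Step 1. A subspace of large height.} Consider a solution of \eqref{exc} with $\log T\ge CL^4$, where $C$ is large. We discard the indices with $t_i<u_i$, and assume that $t_0$ is the largest of the $t_i$. Then $n\ge1$. Put
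\[
V=\{y\in\mathbb R^{n+1}:y_0+\dots+y_n=0\},\qquad \mathcal M=V\cap\prod_{i=0}^nu_i\Z,\qquad \|y\|=\max_{1\le i\le n}|y_i|/t_i .
\]
In the coordinates $y_1,\dots,y_n$, the lattice $\mathcal M$ has determinant $u_0\cdots u_n/\gcd(u_0,\dots,u_n)$. Its successive minima $\lambda_1\le\dots\le\lambda_n$ lie in $[1/T,T]$, and Minkowski's theorem gives
\begin{equation}\label{mink}
\lambda_1\cdots\lambda_n\le\frac{u_0\cdots u_n}{t_1\cdots t_n\gcd(u_0,\dots,u_n)}\le T^{-\eps}.
\end{equation}
For $y\in\mathcal M$, the integer $\sum y_ir_i=\sum y_i(r_i-x)$ is at most $2n\|y\|$ in absolute value. It does not vanish identically, so $\lambda_n\ge1/(2L)$. Since $\lambda_1\le T^{-\eps/L}$, there is an index $e$ with $1\le e<n$ and
\[
\lambda_{e+1}/\lambda_e\ge\omega:=T^{\eps/(2L^2)}.
\]
Let $w'_1,\dots,w'_n$ be independent vectors of $\mathcal M$ realizing the minima, and let $V_a$ be the span of the first $a$ of them. Put $W=V_e$ and $f=n-e$.

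We recall the argument of Davenport's lemma. Write $X_i=y_i/t_i$. Choosing $X_n,X_{n-1},\dots$ in turn, we number the coordinates so that, on $V_a$, the form $X_{a+1}$ is a combination of $X_1,\dots,X_a$ with coefficients in $[-1,1]$. Then $\|y\|\le2^n\max_{i\le a}|X_i(y)|$ on $V_a$. Put $w_1=w_1'$. Given $w_1,\dots,w_{a-1}$, let $z=\sum_{l<a}\theta_lw_l$ satisfy $X_i(z)=X_i(w'_a)$ for $i<a$, and put
\[
w_a=w'_a-\sum_{l<a}\lfloor\theta_l\rfloor w_l=(w_a'-z)+\sum_{l<a}\{\theta_l\}w_l .
\]
By induction, $w_1,\dots,w_a$ lie in $\mathcal M$, span $V_a$, and satisfy
\begin{equation}\label{dav}
|y_i(w_a)|\le2^{n+a}\,t_i\min\{\lambda_i,\lambda_a\}\qquad(1\le i,a\le n).
\end{equation}

Inside $V$, the space $W$ is defined by equations
\[
\psi_l(y):=y_{e+l}-\sum_{a=1}^e\alpha_{la}y_a=0\qquad(1\le l\le f)
\]
with rational coefficients. Let $\alpha=\alpha_{l_0a_0}$ have maximal height among the $\alpha_{la}$. We may assume that $e$ was chosen with $\lambda_e<1/(2L)$, since the required gap already occurs before the minima reach $1/(2L)$. Then $W^\perp$ contains $(r_0,\dots,r_n)$, whose coordinates are distinct. It is spanned by at most $L$ integer vectors bounded by $H(\alpha)^L$. Some combination $\gamma$ of these vectors, with coefficients in $\{0,\dots,L^2\}$, thus has distinct coordinates, all bounded by $L^3H(\alpha)^L$.

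For $a\le e$, the coordinatewise product $\gamma w'_a$ lies in $\mathcal M$. If $L^3H(\alpha)^L<\omega$, then its norm is less than $\lambda_{e+1}$, so it lies in $W$. In that case $W$ is stable under a diagonal matrix with distinct eigenvalues, and contains a coordinate vector. This is impossible because $W\subset V$. Hence
\begin{equation}\label{ht}
\log H(\alpha)\gg L^{-3}\log T .
\end{equation}

\emph{Step 2. The auxiliary polynomial.} To each place $v$ we attach a system of $n$ coordinates on $V$. For $v=\infty$ we take $y_1,\dots,y_n$ and put $B_{iv}=t_i\lambda_i$. For $v=p$ we omit a coordinate for which $|u_i|_p$ is maximal, and put $B_{iv}=|u_i|_p$ for the others. Then $|\log B_{iv}|\le2\log T$, and $\prod_{i,v}B_{iv}\le1$ by \eqref{mink}.

Let $\mathcal B(d)$ be the $\mathbb Q$-space of polynomials in $(z_1,\dots,z_f)\in V^f$ spanned by the products of $d$ maximal minors of the $n\times f$ matrix $(y_i(z_l))$. It does not depend on the coordinate system. Its elements are invariant under $\mathrm{SL}_f$ and homogeneous of degree $d$ in each $z_l$. As the Grassmannian has dimension $ef$, the dimension of $\mathcal B(d)$ is a polynomial in $d$ of degree $ef$ for large $d$.

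Consider a monomial in the coordinates attached to $v$, of total degree $a_i$ in $y_i(z_1),\dots,y_i(z_f)$. Its \emph{$v$-weight} is $\sum_ia_i\log B_{iv}$. For $v=\infty$, its \emph{order} is its total degree in $y_{e+1}(z_1),\dots,y_n(z_1)$. The order of a polynomial is the least order of its monomials. For each $v$, choose a basis of $\mathcal B(d)$ which is homogeneous for the grading by $(a_i)$ and, for $v=\infty$, adapted to the filtration by order.

For a uniformly chosen element of this basis, the $a_i$ lie in $[0,d]$, have sum $fd$, and have a joint distribution invariant under permutations. So the $v$-weight has variance $O(L(d\log T)^2)$ and mean $(fd/n)\sum_i\log B_{iv}$. The sum over $v$ of these means is at most $0$. For $v=\infty$, the minor formed with the rows $e+1,\dots,n$ has order $1$. Hence, for large $d$, the mean order is at least
\[
\sum_{i=1}^d\frac{\dim\mathcal B(d-i)}{\dim\mathcal B(d)}=(1+o(1))\frac d{ef+1}\ge\frac d{L^2}.
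\]

Let $m=\lceil CL^9\rceil$ with $C$ large. It is enough to show that there are no $L$-exceptional numbers $T_1,\dots,T_m$ with
\[
\log T_1\ge m^{2C_0m},\qquad \log T_{h+1}\ge2m^{C_0}\log T_h .
\]
Suppose that there are, and add an index $h$ to the objects attached to $T_h$. Let $R$ be very large and put $d_h=\lfloor R/\log T_h\rfloor$. For each $v$, take the product basis of $\bigotimes_h\mathcal B_h(d_h)$, and let $E_v$ be the mean of the total $v$-weight. By Chebyshev's inequality, all but a proportion $1/(4s+8)$ of this basis satisfy
\begin{equation}\label{w1}
\text{total $v$-weight}\le E_v+O(\sqrt{mL}\,R).
\end{equation}
For $v=\infty$, all but a proportion $4L^4/m\le1/4$ have orders $\iota_1,\dots,\iota_m$ with
\begin{equation}\label{w2}
\iota_1/d_1+\dots+\iota_m/d_m\ge m/(2L^2).
\end{equation}
Thus the polynomials all of whose monomials satisfy \eqref{w1} for every $v$, and \eqref{w2} for $v=\infty$, form a subspace of at least half the total dimension. We apply Siegel's lemma in a basis made of products of minors. It gives a nonzero $P$ in this subspace whose coefficients, in each coordinate system, are integers with sum of absolute values at most $\exp(O(L^2d_1))$.

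\emph{Step 3. Vanishing.} In each block of variables, substitute
\[
z_1=\sum_{a\le e}\zeta_{1a}w_a+\tau\sum_{a>e}\zeta_{1a}w_a,\qquad z_l=\sum_{a\le n}\zeta_{la}w_a\quad(2\le l\le f),
\]
where $\tau$ and the $\zeta_{la}$ are new variables. Then $P$ becomes an integer polynomial. Let $\beta$ be the coefficient of a monomial of degree $i_h$ in $\tau_h$, where $\sum i_h/d_h<1$.

If $|\zeta_{la}|\le1$ and $|\tau|\le1/\omega$, then \eqref{dav} gives $|y_i(z_l)|\le L4^LB_{i\infty}$, with an extra factor $1/\omega$ when $l=1$ and $i>e$. Since $L^2d_1\le R$, Cauchy's inequality yields
\[
\log|\beta|\le E_\infty+O(\sqrt{mL}\,R)-\frac{\eps mR}{8L^4}.
\]
For $p\in S$, we have $\log|\beta|_p\le E_p+O(\sqrt{mL}\,R)$, because $u_i$ divides $y_i(w_a)$. As $\sum_vE_v\le0$, our choice of $m$ gives $\prod_v|\beta|_v<1$. Hence $\beta=0$.

The polynomial $\Delta=\det(\psi_l(z_{l'}))$ is irreducible, and its zero set is the $\mathrm{SL}_f$-orbit of $W\times V^{f-1}$. After the substitution, $\Delta$ is exactly divisible by $\tau$, whereas an invariant polynomial prime to $\Delta$ is not divisible by $\tau$. So the filtrations of $\mathcal B(d)$ by powers of $\Delta$ and by powers of $\tau$ coincide. Expanding $P$ in a product of bases adapted to them, we see that $P$ belongs to the ideal $\mathfrak I$ generated by the products $\Delta_1^{i_1}\cdots\Delta_m^{i_m}$ with $\sum i_h/d_h\ge1$.

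\emph{Step 4. Roth's lemma.} If a variable $X$ of the $h$-th block does not divide $\Delta_h$, then $XF\in\mathfrak I$ implies $F\in\mathfrak I$. Indeed, after expansion in adapted bases for the other blocks, membership in $\mathfrak I$ means that each coefficient is divisible by a prescribed power of $\Delta_h$. We may therefore divide $P$ by the highest possible power of $X$ and then put $X=0$ in $P$ and in $\Delta_h$. The new polynomial is nonzero and lies in the new ideal.

We do this successively, in the coordinates attached to $\infty$, for all variables other than $y_{a_0}(z_{l_0})$ and the $y_{e+l}(z_l)$. This is allowed, because $\Delta$ ends up as the nonzero polynomial
\[
\bigl(y_{e+l_0}(z_{l_0})-\alpha\,y_{a_0}(z_{l_0})\bigr)\prod_{l\ne l_0}y_{e+l}(z_l).
\]
Now give the value $1$ to the remaining variables other than $y_{e+l_0}(z_{l_0})$. By homogeneity, we get a nonzero $P^*\in\Z[X_1,\dots,X_m]$, of degree at most $d_h$ in $X_h$, with $\log H(P^*)\ll L^2R/\log T_1$. Its derivatives with $\sum i_h/d_h<1$ all vanish at $(\alpha_1,\dots,\alpha_m)$. But $d_h\log H(\alpha_h)\gg R/L^3$ by \eqref{ht}. This contradicts Theorem \ref{roth}.
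\end{proof}

For $j\ge1$, let $K_j$ be the largest integer $L\le j$ such that no $L$-exceptional $T$ satisfies $2^{j-L}\le\lg T\le2^{j+L}$. Then $|K_{j+1}-K_j|\le1$. By Lemma \ref{sub}, we have $K_j<L$ for only $O(L^{10}\log L)$ values of $j$. Therefore
\begin{equation}\label{sumK}
\sum_{j\ge1}K_j^{-11}<\infty .
\end{equation}
Let $K$ be a parameter, large in terms of $b$ and $S$. Choose $j_0$ such that $K_j\ge K$ for $j\ge j_0$. A \emph{level} is an integer $j\ge j_0$. The number $D_j=2^j/K_j$ is a non-decreasing function of the level.

For a finite non-empty set $G$ of $S$-units, put
\[
h(G)=\sum_v\lg\max_{g\in G}|g|_v=\lg\frac{\max G}{\gcd G},
\]
and write $h(g)=h(\{1,g\})=\lg H(g)$. For $\n\in\Z^s$ and $m\in\Z$, put $|\n|=\max|n_a|$, $\p^\n=p_1^{n_1}\cdots p_s^{n_s}$ and $g(\n,m)=\p^\n b^{-m}$. Since $p_0\mid b$, we have
\begin{equation}\label{norm}
h(g(\n,m))\asymp\max\{|\n|,|m|\}.
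\end{equation}
A \emph{$j$-cube} is a set $2^j\mathbf a+\{0,\dots,2^j-1\}^s$ with $\mathbf a\in\Z^s$.

We now fix $\xi$, $k$ and a finite non-empty set $\mathcal E$ of tuples as in Theorem \ref{t2}. Its elements are called \emph{rows}. Constants do not depend on $\xi$, $k$, $\mathcal E$ or $K$, unless this is indicated.

Let $\n$ be a row and $j$ a level. An integer $m$ is \emph{$j$-regular} for $\n$ if there are a rational number $r$ and a positive integer $q$ with
\begin{equation}\label{reg}
\lg q\le D_j,\qquad q\,g(\n,m)\,r\in\Z,\qquad |g(\n,m)(\xi-r)|\le b^{-2^j}.
\end{equation}
Otherwise it is \emph{$j$-singular}. Roughly speaking, \eqref{reg} says that the $2^j$ digits of $\xi\p^\n$ below position $m$ are those of a fraction with a small denominator. We call $r$ the \emph{approximant} at $m$.

Suppose that $m\le m'\le m+2^{j-1}$ are both regular, with data $(r,q)$ and $(r',q')$. The integer $qq'g(\n,m)(r-r')$ has absolute value at most $2b^{2D_j-2^{j-1}}<1$, so $r=r'$. Also, for a given $r$, the integers $m$ satisfying \eqref{reg} form an interval. Thus the regular integers split into maximal intervals, called \emph{runs}. Each run has a single approximant, and distinct runs of a row have distinct approximants. The lowest run has approximant $\xi$ and the highest has approximant $0$. Consecutive runs are separated by at least $2^{j-1}$ singular integers.

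Let $\mu_j=\mu_j(\n)$ be the number of $j$-singular integers, and let $\nu_j=\nu_j(\n)\ge1$ be the number of runs which have a least element. Put $\varpi_j=2^j\nu_j/\mu_j$, so that $\varpi_j\le2$. If none of $m_1,\dots,m_k$ lies in $[m-2^j,m-1]$, then $m$ is regular with $q=1$. Hence
\begin{equation}\label{size}
2^{j-1}\le\mu_j\le k2^j .
\end{equation}
If $J\ge j$ and all the integers in $[m-2^J+2^j,m]$ are $j$-regular, then $m$ is $J$-regular. So $\mu_J\le\mu_j+(2^J-2^j)\nu_j$, which gives
\begin{equation}\label{grow}
\mu_{j+1}\le(1+\varpi_j)\mu_j\le3\mu_j,\qquad \mu_J\le2^{J-j+1}\mu_j .
\end{equation}
Note that $\mu_j$ need not be monotonic in $j$.

\begin{lemma}\label{esc}
Let $\mu_i\le V$, and let $J$ be the least level above $i$ with $\mu_J>2V$. The sum of the $\varpi_j$ over the levels $i\le j<J$ with $V/3<\mu_j\le2V$ is at least $1/2$.
\end{lemma}

\begin{proof}
The level $J$ exists by \eqref{size}. Let $i'$ be the last level in $[i,J)$ with $\mu_{i'}\le V$. By \eqref{grow}, we have $V/3<\mu_j\le2V$ for $i'\le j<J$, and the product of the $1+\varpi_j$ over these levels exceeds $2$.
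\end{proof}

The next two lemmas show that, on average over the rows, the runs are few.

\begin{lemma}\label{loc}
Let $j\le I$ be levels. Let $\mathcal F$ be a set of rows in an $I$-cube, with $\mu_l(\n)\le U$ for $\n\in\mathcal F$ and $j\le l\le I$. The least elements of all the runs of level $j$ of all these rows can be covered by $O((I-j+1)U2^{-I})$ intervals of length $2^I$.
\end{lemma}

\begin{proof}
We first prove this bound for the $j$-singular integers $m$ of a single row. It suffices to find, for each such $m$, a level $l\in[j,I]$ with at least $2^{I-1}$ $l$-singular integers within distance $2^{I+1}$ of $m$.

If $[m-2^I,m+2^I]$ contains an $I$-singular integer, take $l=I$. Otherwise this interval lies in one run of level $I$, with approximant $r$. Since $D_I\log_2b\le2^I$, the denominator $q_0$ of $g(\n,m')r$ is prime to $b$ and independent of $m'$ for $m'\le m$. As $m$ is $j$-singular, we have $D_l<\lg q_0\le D_{l+1}$ for some $l\in[j,I)$. If an integer of $[m-2^I,m]$ were $l$-regular, its approximant would equal $r$, because $2b^{D_l+D_{l+1}-2^l}<1$. This contradicts $\lg q_0>D_l$. So all these integers are $l$-singular.

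For $1\le a\le s$, choose $\n_a\in\mathcal F$ with minimal $a$-th coordinate. Let $m$ be at distance more than $C2^I$ from the $j$-singular integers of these $s$ rows. It remains to show that $m$ is not the least element of a run of any $\n\in\mathcal F$.

Let $(r_a,q_a)$ be the data \eqref{reg} for $\n_a$ at $m$. Put $q^*=q_1\cdots q_s$, and let $g_0$ be the least common multiple of the $g(\n,m)$ with $\n\in\mathcal F$. For large $C$ we have $|g_0(\xi-r_a)|\le b^{-2^{I+1}}$. Since $q^*g_0r_a\in\Z$, the $r_a$ have a common value $r$. By the choice of the $\n_a$, the number $q^*g(\n,m)r$ is an integer for every $\n\in\mathcal F$. If $m$ is $j$-regular for $\n$, its approximant is therefore $r$, because $2b^{(s+1)D_j-2^j}<1$. But then $m-1$ is $j$-regular too.
\end{proof}

For levels $j\le J$, put
\[
\delta(j,J)=K_j^{1-s}+2^{(j-J)/2}.
\]

\begin{lemma}\label{avg}
Let $\mathcal F$ be a set of rows in a $J$-cube, with at most one row in each $j$-cube. If $\mu_l(\n)\le U$ for $\n\in\mathcal F$ and $j\le l\le J$, then
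\[
\sum_{\n\in\mathcal F}2^j\nu_j(\n)\ll U\,2^{s(J-j)}\,\delta(j,J).
\]
\end{lemma}

\begin{proof}
Consider a run of level $j$ of a row $\n\in\mathcal F$, with least element $m$ and data $(r,q)$ at $m$. Let $A$ be the largest $S$-unit dividing the integer $qg(\n,m)r$, with $A=\infty$ if $r=0$. The \emph{class} of the run is the largest $i\in[j,J]$ with $2^i\le2^j+\lg A$. Choose an integral $S$-unit $A'$ dividing $qg(\n,m)r$ with $2^i-2^j\le\lg A'\le2^i+O(1)$, and put $u=g(\n,m)/A'$. Then
\begin{equation}\label{deep}
qur\in\Z,\qquad |u(\xi-r)|\le b^{-2^i}.
\end{equation}

If two runs of class $i<J$ have the same approximant, the quotient of the two numbers $g(\n,m)$ is determined by the $S$-parts of the two numbers $q$ and by the two numbers $A$. Its height $h$ is thus $O(2^i)$. By \eqref{norm}, a given $r$ is the approximant of $O(2^{s(i-j)})$ runs of class $i$. This is trivially true for $i=J$ as well.

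Let $i\le I\le J$. Consider the runs of class $i$ with $\n$ in a given $I$-cube and $m$ in a given interval of length $2^I$. The set of their numbers $u$ has height at most $(C_1-1)2^I$, for some integer $C_1$. We claim that, if $10C_12^{I-i}\le K_i$, they have fewer than $L=5C_12^{I-i}$ distinct approximants.

Otherwise, take $L$ of them with distinct approximants, and let $q^*$ be the product of their numbers $q$. Then $\lg q^*\le LD_i\le2^{i-1}$. By \eqref{deep}, we have $u\cdot q^*r\in\Z$ and $|q^*\xi-q^*r|\le1/t$, where $t=ub^{2^{i-1}}$. After rescaling by the greatest common divisor of the $u$, this shows that the number $T$ with $\lg T=C_12^I$ is $L$-exceptional. That contradicts the definition of $K_i$.

Take the largest $I\le J$ with $10C_12^{I-i}\le K_i$. Then $I\ge i$ and $2^{i-I}\ll K_i^{-1}+2^{i-J}$. We apply Lemma \ref{loc} in each of the $2^{s(J-I)}$ $I$-cubes. The runs of class $i$ contribute
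\[
\ll2^j\cdot2^{s(J-I)}\cdot(I-j+1)U2^{-I}\cdot2^{I-i}\cdot2^{s(i-j)}\ll U2^{s(J-j)}\,2^{(j-i)/2}\bigl(K_i^{1-s}+2^{i-J}\bigr).
\]
We sum over $i$, using $K_j\le(1+i-j)K_i$.
\end{proof}

We turn to pairs of rows. For a level $i$ and an integer $\ell\ge1$, put
\[
\phi(\ell)=\min\bigl\{2^\ell,\max\{K,\ell^{2/5}\}\bigr\},\qquad
e(i,\ell)=\begin{cases}0&\text{if }K_{i+\ell}\ge\ell^{2/5},\\ \lceil\frac12\log_2\ell\rceil&\text{otherwise.}\end{cases}
\]

\begin{lemma}\label{two}
Put $j=i+\ell$ and $e=e(i,\ell)$. If $\n,\n'$ are rows with $2^{j-1}<|\n-\n'|\le2^j$, then
\[
\mu_{j+e}(\n)\ll\frac{2^\ell}{\phi(\ell)}\bigl(\mu_i(\n)+\mu_i(\n')\bigr).
\]
\end{lemma}

\begin{proof}
All runs in this proof have level $i$. Call an interval \emph{$\kappa$-sparse} if it contains at most $\kappa2^i$ $i$-singular integers, counted for the two rows together. Such an interval meets at most $2\kappa+2$ runs. For each of them, take the integer $q$ of \eqref{reg} at its largest element in the interval, and let $q^*$ be the product of these. Then $\lg q^*\le(2\kappa+2)D_i$. Moreover, for either row, $q^*$ clears the denominator in \eqref{reg} at every regular integer of the interval.

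\emph{First case: $K_j\ge\ell^{2/5}$.} Put $\kappa=c\min\{2^\ell,K_j\}$ and $\Lambda=C2^j$, where $C$ is a large integer and $c$ is small. We show that, if $m_0$ is $i$-singular for $\n$, then $[m_0-\Lambda,m_0+\Lambda]$ is not $\kappa$-sparse. This suffices: every $j$-singular integer is within $2^j$ of an $i$-singular one, so there are $\gg\mu_j(\n)2^{-j}$ disjoint intervals of this kind.

Suppose that the interval is $\kappa$-sparse, and restrict all runs to it. Call a run of $\n$ \emph{shared} if some run of $\n'$ has the same approximant. Going up from $m_0$, let $m_+$ be the first element of a shared run, or the end of the interval if there is none. Define $m_-$ likewise, going down. If $m_\pm$ lies in a shared run, choose $m'_\pm$ in the corresponding run of $\n'$; otherwise put $m'_\pm=m_\pm$. Make these choices so that $|m'_+-m'_-|$ is minimal.

Consider the closed polygon
\[
g(\n,m_-),\quad g(\n,m_+),\quad g(\n',m'_+),\quad g(\n',m'_-).
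\]
Subdivide its two sides along the rows at the ends of the runs, and let $G$ be the set of vertices. Then $2^j\ll h(G)\ll\Lambda$. Give an edge $\{g,g'\}$ the length $h(g/g')=\frac12\sum_v\bigl|\lg|g/g'|_v\bigr|$. The perimeter is at least
\[
\sum_v\bigl(\lg\max_G|g|_v-\lg\min_G|g|_v\bigr)=h(G)+h(G^{-1})\ge(1+2\eps)h(G),
\]
since $h(G)\le(s+2)\max_{g,g'\in G}h(g/g')\le(s+2)h(G^{-1})$.

Call an edge \emph{good} if both its ends are regular with the same approximant $r$. By construction, distinct good edges have distinct approximants. For a good edge $\{g,g'\}$, put $u=\gcd(g,g')$ and $t=\max\{g,g'\}/q^*$. Then $u\cdot q^*r\in\Z$ and $|q^*\xi-q^*r|\le1/t$. There are at most $2\kappa+2\le K_j$ good edges, and $T=b^{h(G)}$ is not $K_j$-exceptional. Rescaling by $\gcd G$, we find that the good edges have total length at most
\[
(1+\eps)h(G)+(2\kappa+2)^2D_i .
\]
From $K_j\le K_i+\ell$ we get $\min\{2^\ell,K_j\}^2\ll2^\ell K_i$, so the last term is $O((c+1/K)2^j)$.

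The other edges along the rows have total length at most $2\kappa2^i\le2c2^j$. An edge joining the two rows has length $O(2^j)$ if it is not good. It then lies at an end of the interval, so $h(G)\ge\Lambda$. For large $C$, such edges therefore contribute at most $\eps h(G)/2$. Altogether $h(G)\ll(c+1/K)2^j$, which is a contradiction.

\emph{Second case: $K_j<\ell^{2/5}$.} Now $\ell>K^{5/2}$ is large and $\phi(\ell)=\ell^{2/5}$. Put $\kappa=\ell^{9/10}$ and $\Lambda=2^{j+e}\asymp\sqrt\ell\,2^j$. We show that, if $[m_0-4\Lambda,m_0+4\Lambda]$ is $\kappa$-sparse, then $m_0$ is $(j+e)$-regular for $\n$. This suffices, since it gives $\mu_i(\n)+\mu_i(\n')\gg\kappa2^i\mu_{j+e}(\n)/\Lambda$.

Multiplying $\xi$ by a power of $b$, we may assume that $m_0=4\Lambda$. Put $y=\xi\p^\n$ and $y'=\xi\p^{\n'}$. Summing the differences between consecutive approximants, we obtain
\[
q^*y=\theta+\sum_a\gamma_ab^{l_a}+X,\qquad |\theta|,|\gamma_a|\le b^{\ell2^i},\quad X\in b^{7\Lambda}\Z .
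\]
Here the $\gamma_a$ are integers and the $l_a\in[0,8\Lambda]$ are the largest elements of runs. There is a similar expression for $q^*y'$, and at most $2\kappa$ exponents $l_a$ occur in the two together.

By Dirichlet's theorem, there are integers $1\le t\le\ell^{4\kappa}\le2^{\ell/20}$ and $f_a\ge0$ with $|tl_a2^{-j}-f_a|\le\ell^{-2}$ for all these exponents. Put
\[
M=\lfloor2^j/t\rfloor,\qquad Z=b^M,\qquad \eta=M/\ell^2,\qquad \sigma=\lceil3\eta\rceil .
\]
Then $M\ge2^{j-\ell/10}$, $\eta\ge2^{i+\ell/2}$ and $|l_a-f_aM|\le3\eta$. Hence
\[
b^\sigma q^*y=\theta_1+F(Z)+X_1,\qquad b^\sigma q^*y'=\theta_1'+F'(Z)+X_1',
\]
where $|\theta_1|,|\theta_1'|\le Z$, where $X_1,X_1'\in b^{7\Lambda}\Z$, and where $F,F'$ are integer polynomials with coefficients bounded by $b^{8\eta}$.

Write $y'/y=A/A'$ in lowest terms. Let $N$ be the least integer with $Z^N>4\max\{A,A'\}$, and put $N_0=\lceil5\Lambda/M\rceil$. Then $NM\ll2^j$, so that $N_0>4N$ and $(N_0+N)M\le7\Lambda$. By Siegel's lemma, there is a nonzero integer polynomial $P$, of degree less than $4N$ and with coefficients bounded by $b^{9\eta}$, such that $PF$ and $PF'$ have no terms of degree in $[N_0,N_0+N)$. Let $F_0,F_0'$ be their parts of degree less than $N_0$. The coefficients of these are bounded by $b^{18\eta}=Z^{18/\ell^2}$. We have $0<|P(Z)|\le Z^{4N}$ and
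\begin{equation}\label{cut}
P(Z)b^\sigma q^*y=P(Z)\theta_1+F_0(Z)+X_2,\qquad X_2\in Z^{N_0+N}\Z,
\end{equation}
and similarly for $y'$. As $Ay=A'y'$, the number
\[
A\bigl(P(Z)\theta_1+F_0(Z)\bigr)-A'\bigl(P(Z)\theta_1'+F_0'(Z)\bigr)
\]
is a multiple of $Z^{N_0+N}$. Its absolute value is at most $4\max\{A,A'\}Z^{N_0}$, so it is zero. Therefore
\[
|AF_0(Z)-A'F_0'(Z)|\le Z^{6N}.
\]

Suppose that $\deg F_0\ge7N$. Then $F_0'\ne0$. If $a,a'$ are the leading coefficients of $F_0,F_0'$, we get
\[
\bigl|\p^{\n-\n'}\,b^{M(\deg F_0'-\deg F_0)}\,(a'/a)-1\bigr|\ll Z^{-1/2}.
\]
The left side is nonzero by \eqref{norm}, since $h(a'/a)\le18\cdot2^j/\ell^2$. We apply Theorem \ref{mat} with $\alpha_n=a'/a$ and $A_n=b^{18\eta}$, so that $B'\ll\Lambda/\eta\le2^\ell$. It gives $M\ll\eta\ell=M/\ell$, which is absurd.

Hence $\deg F_0<7N$. Put $q=|P(Z)|b^\sigma q^*\le Z^{5N}$. By \eqref{cut}, the number $qy$ is within $Z^{8N}\le b^{3\Lambda}$ of a multiple of $b^{4\Lambda}$. Finally $\lg q\ll2^j$, while $D_{j+e}\ge2^j\sqrt\ell/(\ell^{2/5}+e)$. So $m_0$ is $(j+e)$-regular.
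\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
The letters $D,U,V,V'$ denote powers of $2$. Let $D\ge8$ and $\lambda=(2s+4)\log_2D$. We take $K\ge2^\lambda$ so large that
\begin{equation}\label{Kbig}
\sum_{\ell\ge1}\ell^2\max\{K,\ell^{2/5}\}^{-12}\le2^{-12\lambda}.
\end{equation}
Implied constants do not depend on $D$. For a $j$-cube $Q$, let $\varpi(Q,U)$ be the maximum of $\varpi_j(\n)$ over the rows $\n\in Q$ with $U/3<\mu_j(\n)\le2U$, or $0$ if there is no such row. Put
\[
\Psi(U)=\sum_{j\ge j_0}\ \sum_{Q\text{ a $j$-cube}}\Bigl(\frac{2^j}U\Bigr)^s\varpi(Q,U),\qquad \Psi=\sup_U\Psi(U).
\]
Since $\mathcal E$ is finite, \eqref{size} shows that $\Psi$ is finite. Take $U$ with $k2^{j_0}\le U<k2^{j_0+1}$, and apply Lemma \ref{esc} to every row, starting at level $j_0$. This gives
\begin{equation}\label{count}
|\mathcal E|\le2U^s\Psi(U)\le2^{1+s(j_0+1)}k^s\,\Psi .
\end{equation}
It is thus enough to prove that, for every $U$,
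\begin{equation}\label{goal}
\Psi(U)\ll\lambda+\lambda^3D^{-1}\Psi .
\end{equation}
Indeed, we can then fix $D$, in terms of $b$ and $S$, so that $\Psi\ll\lambda$. This fixes $K$ and $j_0$, and the theorem follows from \eqref{count}.

Fix $U$. In each $i$-cube contributing to $\Psi(U)$, choose a row $\n$ attaining the maximum. We call $(\n,i)$ a \emph{term}, of \emph{mass} $(2^i/U)^s\varpi_i(\n)$. The total mass is $\Psi(U)$.

We shall compare terms with cubes of higher level as follows. Let $\mathcal T$ be a set of terms, each equipped with a level $j^*\ge i$ such that $\mu_{j^*}(\n)\le V$. For a $J$-cube $Q$, let $\mathcal T(Q)$ consist of the terms of $\mathcal T$ with
\[
\n\in Q,\qquad j^*\le J,\qquad \mu_l(\n)\le2V\quad(j^*\le l\le J).
\]
Applying Lemma \ref{esc} to each term, from the level $j^*$, shows that the mass of $\mathcal T$ is at most $2\sum_Q\varpi(Q,V)\operatorname{mass}\mathcal T(Q)$. Consequently,
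\begin{equation}\label{tr}
\operatorname{mass}\mathcal T(Q)\le\beta(2^J/V)^s\ \text{ for all }J,Q\quad\Longrightarrow\quad\operatorname{mass}\mathcal T\le2\beta\Psi .
\end{equation}

\emph{Terms with slow growth.} First consider the terms with $\mu_l\le DU$ for $i\le l\le i+\lambda$. Take $j^*=i+\lambda$ and $V=DU$. By Lemma \ref{avg}, those of $\mathcal T(Q)$ with a given $i$ have mass $\ll D(2^J/U)^s\delta(i,J)$. By \eqref{sumK}, we can use \eqref{tr} with
\[
\beta\ll D^{s+1}\bigl(K^{-1}+2^{-\lambda/2}\bigr)\ll1/D .
\]

\emph{Separation of the other terms.} For any other term, let $a\in[1,\lambda]$ be minimal with $\mu_{i+a}>DU$, and put $\rho=2^a/D$. By \eqref{grow}, we have $\mu_{i+a}\le3DU$ and $\rho>1/4$. By Lemma \ref{two}, if two terms have the same $i$ and their rows are at a distance in $(2^{i+\ell-1},2^{i+\ell}]$, then both satisfy
\begin{equation}\label{pay}
\mu_{i+\ell+e(i,\ell)}\le C_2\,2^\ell U/\phi(\ell).
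\end{equation}
For $\ell\le a$, this reads $\mu_{i+\ell}\le C_2U$. By \eqref{grow}, it then fails as soon as $2^\ell\ge2C_2\rho$.

From now on, $\ell$ denotes the least integer greater than $a$ for which the term satisfies \eqref{pay}, with $\ell=\infty$ if there is none. If two terms have the same $(i,a,\ell)$ and their rows are at distance at most $2^{i+\ell-1}$, then this distance is $O(\rho2^i)$. Each $i$-cube contains at most one of these rows. Hence a $j$-cube contains
\begin{equation}\label{sep}
O\bigl(\rho^s\max\{1,2^{s(j-i-\ell)}\}\bigr)
\end{equation}
rows of terms with given $(i,a,\ell)$.

For $\ell=\infty$, there are $O(\rho^s)$ terms in all with given $(i,a)$. Also $\rho2^i\ll U$, by \eqref{size} at level $i+a$. Summing over $i$ and $a$, we see that the terms with $\ell=\infty$ have mass $O(\lambda)$.

\emph{Terms with finite $\ell$.} Put $j^*=i+\ell+e(i,\ell)\le i+2\ell$, and define $V$ by $V/2<\mu_{j^*}\le V$. Let $\mathcal T$ be the set of terms with given $(a,\ell,V)$. By \eqref{pay} and the inequality $\phi(\ell)\ge2^a$,
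\begin{equation}\label{chi}
\chi:=\frac{\rho V}{2^\ell U}\ll\frac{2^a}{D\,\phi(\ell)}\le1 .
\end{equation}
Fix a $J$-cube $Q$, and let $\beta_i(2^J/V)^s$ be the mass of the terms of $\mathcal T(Q)$ with a given $i$. By \eqref{sep},
\begin{equation}\label{b1}
\beta_i\ll\chi^s .
\end{equation}
In order to sum over $i$, we also prove that
\begin{equation}\label{b2}
\beta_i\ll\ell D^s\sum_{j=i}^{j^*}\delta(j,J).
\end{equation}

For each of these terms, define $V'$ by $V'/2<\max_{i\le l\le j^*}\mu_l\le V'$. Then $V'\ge V$ and $DU<V'\ll4^\ell U$. So $V'$ takes $O(\ell)$ values, and we fix one of them. Let $j\in[i,j^*]$. The terms whose rows lie in a given $j$-cube and satisfy $\mu_j>V'/12$ have mass $O(D^s(2^j/V)^s)$, for the following reasons.
\begin{itemize}
\item If $j<i+a$, there are at most $2^{s(j-i)}$ of them, and $V\ll\mu_j\le DU$.
\item If $i+a\le j\le i+\ell$, there are $O(\rho^s)$ of them, and $V\ll\mu_j\ll2^{j-i}U/\rho$ by \eqref{grow}.
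\item If $j>i+\ell$, their mass is $O(\chi^s(2^j/V)^s)$ by \eqref{sep}.
\end{itemize}
Lemma \ref{esc}, with $V'/4$ in place of $V$, shows that each term satisfies $\sum2^j\nu_j\gg V'$, where $j$ runs over the levels in $[i,j^*]$ with $\mu_j>V'/12$. The mass of all the terms with our value of $V'$ is therefore
\[
\ll\sum_{j=i}^{j^*}D^s\Bigl(\frac{2^j}V\Bigr)^s\frac1{V'}\sum_{Q'}\max_{\n}2^j\nu_j(\n).
\]
Here $Q'$ runs over the $j$-cubes in $Q$, and $\n$ over the rows of these terms in $Q'$. These rows satisfy $\mu_l\le2V'$ for $i\le l\le J$. So Lemma \ref{avg} applies, and \eqref{b2} follows.

Multiply \eqref{b1} and \eqref{b2} after raising them to the powers $12/23$ and $11/23$. Since $s\ge24$, we have $\sum_{j\le J}\delta(j,J)^{11/23}\ll1$ by \eqref{sumK}. Hence
\[
\sum_i\beta_i\ll\ell^2D^{11s/23}\chi^{12s/23}.
\]
We apply \eqref{tr} and sum over $V$, $\ell$ and $a$. The sum over $V$ is geometric. By \eqref{chi} and \eqref{Kbig}, the terms with finite $\ell$ have mass
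\[
\ll\Psi\,D^{-s/23}\sum_{a\le\lambda}\ \sum_{\ell>a}\ell^2\Bigl(\frac{2^a}{\phi(\ell)}\Bigr)^{12}\ll\lambda^3D^{-1}\Psi .
\]
This proves \eqref{goal}, and with it the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Let $S$ be the set of primes up to $B$. It has at least $25$ elements. A $B$-smooth integer can be written as $N=p_0^a\,\p^\n b^m$, with $0\le a<v_{p_0}(b)$, $\n\in\Z^s$ and $m\in\Z$. If $b\nmid N$, then $(a,\n)$ determines $N$. The upper bound follows from Theorem \ref{t2} with $\xi=p_0^a$. For the lower bound, there are $\gg k^s$ integers $\p^\n<b^k$ with non-negative exponents, and none of them is divisible by $b$.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{c1} and \ref{c2}]
There are $\gg(\log x)^s$ integers $N_j\le x$. By Theorem \ref{t1}, we get $(\log N_j)^s\ll j\ll k_j^s$. Likewise, $O((\eta\log x)^s)$ of the $N_j$ have at most $\eta\log x$ nonzero digits. Taking $\eta$ small gives the assertion on the average.
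\end{proof}

\section{Additional remarks}

\begin{remark}
Blecksmith, Filaseta and Nicol \cite{BFN} studied the number of maximal blocks of equal digits. If $N$ has $k$ such blocks, then $(b-1)N$ is a sum of at most $k+1$ terms $db^m$, with $|d|<b$ and distinct exponents. Theorem \ref{t2} thus shows that Theorem \ref{t1} and its corollaries remain true when blocks are counted instead of nonzero digits.
\end{remark}

\begin{remark}
We do not improve the lower bound of \cite{BK} for an individual smooth number. Any improvement of the exponent in Corollary \ref{c2} would do so. Indeed, if $\eta^s$ could be replaced by $\eta^{s+\theta}$ with $\theta>0$, then the choice $x=N$ would show that every $B$-smooth $N$ not divisible by $b$ has $\gg(\log N)^{\theta/(s+\theta)}$ nonzero digits.
\end{remark}

\begin{remark}
We have not tried to optimize the condition $s\ge24$. The argument needs the saving $K_j^{1-s}$ of Lemma \ref{avg} to outweigh the number of exceptional scales in Lemma \ref{sub}, and so it requires several primes. In particular, it does not give the exact order for the powers of $3$ in base $2$.
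\end{remark}

\begin{remark}
Lemma \ref{sub} bounds the number of exceptional scales but does not locate them. Hence our proof does not allow one to compute the level $j_0$, nor the constants $c_2,\dots,c_5$.
\end{remark}

\end{document}
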